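# A short proof that the inf spectrum grows exponentially

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basmajian, Mondal and Parlier proved that on a closed surface of genus $g$, the number of types of curves whose length infimum over all hyperbolic metrics is at most $L$ lies between $Ae^L/(2L)$ and $Be^{CL}$. We give a short proof, with a larger constant $A$. The upper bound comes from writing down the left and right turns of a geodesic in a hexagon decomposition, with repetitions counted in binary. A separate final section shows that every $C>1$ works, so the exponential growth rate is exactly $1$.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$. As in [BMP], a *curve* is a free homotopy class of essential, primitive, unoriented closed curves. Its *type* is its orbit under the orientation-preserving homeomorphisms of $S$. Put
$$m_\gamma=\inf_X\ell_\gamma(X),\qquad N(L)=\#\{\text{types of curves }\gamma\text{ with }m_\gamma\le L\},$$
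where $X$ runs over all hyperbolic metrics on $S$. We reprove the main theorem of [BMP].

**Theorem 1.** *There are constants $B,C,L_0$, depending only on $g$, such that for all $L\ge L_0$,*
$$A\,\frac{e^L}{2L}\le N(L)\le Be^{CL},\qquad A=\frac16\left(g+\left\lfloor\frac{g^2+3}{12}\right\rfloor\right).$$

### Previous results

Basmajian and Mondal [BM] introduced the inf spectrum and gave an exponential lower bound and a doubly exponential upper bound. For one fixed metric $X$, Basmajian and Parlier [BP], refining Aougab and Souto [AS], showed that the number of types of length at most $L$ is asymptotic to $e^L/(2L\,|\mathrm{Isom}^+X|)$. The difficulty in Theorem 1 is that $X$ varies and may degenerate.

To my knowledge, the only previous proof of Theorem 1 is the one in [BMP]. Its upper bound has three stages.

1. The optimal metric of a curve is thickened by surgery. Three kinds of arcs are controlled, using geometric convergence and Wolpert's twist formula.
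2. The thickened metric is compared with a family of model metrics. This uses Bishop's quasiconformal maps, dilatation bounds for twists, and Wolpert's lemma.
3. Basmajian's self-intersection bound limits the number of models, and Buser's estimate counts the geodesics on each.

The resulting exponent $C$ is at least $6g-3$.

### What is new

Section 2 replaces all three stages by a direct encoding: **on any hyperbolic surface of genus $g$, a non-simple closed geodesic of length $L$ can be written with $O_g(L)$ symbols from an alphabet of twelve.** The metric is never changed, and no two metrics are compared. The inputs are Bers' theorem and the collar lemma, both also used in [BMP], and two formulas of plane trigonometry.

Section 3 proves the lower bound. It keeps the idea of [BMP], which is to count curves in pairs of pants. Numbering the boundary curves removes the need for a formula counting partitions, and allows any $A<(g^2+3g-2)/12$.

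Sections 2 and 3 are the whole proof of Theorem 1. Section 4 is a supplement that determines the optimal exponent, which appears to be new.

**Theorem 2.** $\displaystyle\lim_{L\to\infty}\tfrac1L\log N(L)=1$.

Left–right cutting sequences are classical [Se]. Words in hexagon decompositions were used to study non-simple curves in [Sa, AGPS, To], but their length cannot be bounded linearly in hyperbolic length independently of the systole. It is also well known that winding $k$ times in a collar or cusp costs length at least of order $\log k$; compare [Ba]. Our observation is that this cost pays for the binary digits of $k$.

## 2. The upper bound

### Hexagons

Let $X$ be any hyperbolic metric on $S$. We use three classical facts.

* **Bers' theorem** [Bu, Thm. 5.1.2]. There is a constant $b=b(g)$ such that $X$ is cut into pairs of pants by disjoint simple closed geodesics of length at most $2b$. We call these geodesics *cuffs*.
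* **The collar lemma** [Bu, Thm. 4.1.1]. For a cuff of length $2a$, define $w$ by $\sinh w\sinh a=1$. The open $w$-neighbourhoods of the cuffs, called *collars*, are disjoint embedded annuli. Note that $w\ge w_0:=\operatorname{arcsinh}(1/\sinh b)$.
* **Seams** [Bu, §3.1]. The three common perpendiculars between the boundary curves of a pair of pants, called *seams*, cut it into two congruent convex right-angled hexagons.

The cuffs and seams form a graph $G\subset S$ with $4g-4$ faces. A side of a hexagon that lies on a cuff is half of that cuff, so seams arriving from the other side subdivide it at most once. Each face therefore has at most nine edges. There are finitely many ways to glue $4g-4$ such polygons. Hence, as $X$ varies, **only finitely many graphs $G$ occur**, up to orientation-preserving homeomorphisms of $S$ that respect cuffs and seams.

Lift the hexagons to a tiling of $\mathbb H^2$, and call the lifts of cuffs *cuff lines*.

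**Lemma 3.** *Let $\Lambda$ be a cuff line, with $a$ and $w$ as above.*

1. *If a hexagon has a side on $\Lambda$, then its three sides that do not meet $\Lambda$ are at distance greater than $w$ from $\Lambda$.*
2. *Let $k\ge0$ be an integer. If $d(p,\Lambda)\ge w$ and the orthogonal projections of $p$ and $q$ to $\Lambda$ are at least $ka$ apart, then $\sinh d(p,q)\ge k$.*

*Proof.* (1) The common perpendicular from $\Lambda$ to the opposite side cuts the hexagon into two right-angled pentagons. The three distances in question are the lengths of this perpendicular and of the two seams that meet $\Lambda$. Each of these segments is adjacent, in one of the pentagons, to a side shorter than $a$. Adjacent sides $x,y$ of a right-angled pentagon satisfy $\sinh x\sinh y>1$ [Bu, Thm. 2.3.4], so each segment is longer than $w$.

(2) Let $t\ge ka$ be the distance between the projections. Let $h\le d(p,q)$ be the distance from $p$ to the line through $q$ perpendicular to $\Lambda$. The formula for a quadrilateral with three right angles [Bu, Thm. 2.3.1] gives
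$$\sinh h=\cosh d(p,\Lambda)\,\sinh t\ \ge\ \sinh w\cdot k\sinh a=k.\qquad\square$$

### The code

Let $\gamma$ be a non-simple closed geodesic on $X$, and orient it. To put it in general position, replace it by the equidistant curve $\delta$ at a small distance to its left. Take this distance smaller than the distance from a lift of $\gamma$ to every vertex, seam and cuff line that the lift does not meet. This is possible by periodicity and local finiteness.

Then a lift $\tilde\delta$ avoids the vertices, and it meets each seam and each cuff line at most once, transversally. The length $\ell$ of $\delta$ is as close to $\ell_\gamma(X)$ as we wish.

The tiling cuts $\tilde\delta$ into *passages* through hexagons. Give each passage a letter.

* A passage from a seam to a seam gets $\mathsf l$ or $\mathsf r$, according as the side of the hexagon joining these two seams lies on its left or on its right.
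* Any other passage has an endpoint on a cuff line. It gets $\mathsf c_j$, with $1\le j\le8$, if it leaves through the $j$-th edge counterclockwise from the edge through which it entered.

In both cases, the letter and the edge of entry (with its direction of crossing) determine the edge of exit.

A *run* is a maximal block $\mathsf l^k$ or $\mathsf r^k$. In a block $\mathsf l^k$, the left endpoints of successive seams are joined along a cuff line. So the $k+1$ seams of the block are consecutive perpendiculars to a single cuff line $\Lambda$, spaced $a$ apart. The same holds for $\mathsf r^k$. The letters are not all $\mathsf l$ or all $\mathsf r$, since otherwise $\tilde\delta$ would stay within bounded distance of $\Lambda$ and $\gamma$ would be a cuff.

Read one period of the letters, starting at a point that does not split a run. Replace each run $\mathsf l^k$ or $\mathsf r^k$ by its letter followed by **the binary digits of $k$**. The result is the *code* of $\gamma$, a string in the twelve symbols
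$$\mathsf l,\ \mathsf r,\ \mathsf c_1,\dots,\mathsf c_8,\ 0,\ 1.$$
Together with $G$ and the first directed edge crossing, the code determines all the edge crossings of $\delta$. Since the faces of $G$ are discs, it determines the homotopy class of $\gamma$.

**Lemma 4.** *The code has at most $(9+1/w_0)\,\ell$ symbols.*

*Proof.* Distinct cuff lines are at least $2w_0$ apart, so $\delta$ crosses cuffs at most $\ell/(2w_0)$ times. There are therefore at most $\ell/w_0$ letters $\mathsf c_j$.

Now take a run of $k$ letters along $\Lambda$, and extend it by one passage at each end. Let $p,q$ be the endpoints of the extended run, and let $s$ be its length. Both added passages lie in hexagons with a side on $\Lambda$.

By maximality of the run, neither $p$ nor $q$ lies on a seam that meets $\Lambda$. They do not both lie on $\Lambda$, because $\tilde\delta$ meets $\Lambda$ at most once. By Lemma 3(1), one of them is therefore at distance greater than $w$ from $\Lambda$.

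The lines through the $k+1$ seams of the run separate $p$ from $q$, so their projections to $\Lambda$ are at least $ka$ apart. Lemma 3(2) gives $\sinh s\ge k$, and hence $e^s\ge2k$. The number of symbols spent on this run is at most
$$2+\log_2k\ \le\ 2\log_2(2k)\ \le\ 3s.$$

Each passage lies in at most three extended runs. So the lengths $s$ sum to at most $3\ell$ over a period, and the runs use at most $9\ell$ symbols in total. $\square$

### Proof of the upper bound in Theorem 1

There are $\lfloor g/2\rfloor+1$ types of simple curves. If $\gamma$ is non-simple and $m_\gamma\le L$, choose any $X$ with $\ell_\gamma(X)<L+1$, and then choose $\delta$ with $\ell\le L+1$.

Up to orientation-preserving homeomorphism, there are finitely many choices, say $\nu_g$, for $G$ together with a directed edge crossing. This choice and the code determine the type of $\gamma$. Padding with blanks shows that there are at most $13^n$ codes with at most $n$ symbols. Thus
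$$N(L)\le\lfloor g/2\rfloor+1+\nu_g\,13^{(9+1/w_0)(L+1)}.\qquad\square$$

## 3. The lower bound

Let $Y$ be the hyperbolic sphere with three cusps, numbered $1,2,3$. Every orientation-preserving homeomorphism of $Y$ is isotopic to one of its six orientation-preserving isometries [FM, Prop. 2.3]. By the prime geodesic theorem for finite-area surfaces [Iw, §10.9], the number $\Pi(L)$ of primitive unoriented closed geodesics on $Y$ of length at most $L$ satisfies $\Pi(L)\sim e^L/(2L)$.

Given a pair of pants in $S$ with essential boundary curves, label each boundary curve by $0$ if it is non-separating. Otherwise label it by the genus that it cuts off from the pants. The following ordered triples of labels all occur, as one sees by gluing the indicated surfaces to a pair of pants.

| Labels | Surfaces glued on | Number of triples |
|---|---|---|
| $(0,0,0)$ | genus $g-2$ with three holes | $1$ |
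| $(h,0,0)$ in any order, $1\le h\le g-1$ | genus $h$ with one hole, and genus $g-1-h$ with two holes | $3(g-1)$ |
| $(h_1,h_2,h_3)$, positive with sum $g$ | genus $h_i$ with one hole, for $i=1,2,3$ | $\binom{g-1}{2}$ |

This gives $M=(g^2+3g-2)/2$ triples. For each triple $t$, fix an orientation-preserving embedding $f_t:Y\to S$ onto the interior of a pair of pants with labels $t$.

**Lemma 5.** *If $c$ is a primitive closed geodesic of $Y$, then $f_t(c)$ is a primitive curve and $m_{f_t(c)}\le\ell_c(Y)$. At most six pairs $(t,c)$ give curves of any one type.*

*Proof.* Using Fenchel–Nielsen coordinates, let the boundary lengths of $f_t(Y)$ tend to $0$. Its two hexagons tend to ideal triangles, and its holonomy tends to that of $Y$. So the length of $f_t(c)$ tends to $\ell_c(Y)$, which proves the inequality.

Now fix a hyperbolic metric on $S$. Isotope $f_t$ so that its image is an open pair of pants bounded by geodesics. By convexity, $f_t(c)$ is homotopic within that image to its geodesic representative. In particular, it is primitive.

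Suppose that $\phi f_t(c)$ is homotopic to $f_{t'}(c')$, where $\phi$ is an orientation-preserving homeomorphism of $S$. Isotope $\phi f_t$ and $f_{t'}$ so that their images $P$ and $P'$ are bounded by geodesics. Both images contain the common geodesic representative $\gamma$.

Every simple loop in $P$ is trivial or peripheral, and $\gamma$ is neither. So each component of $P\setminus\gamma$ is a disc or a peripheral annulus. Such a component contains no closed geodesic, and no geodesic arc with both ends on $\partial P$. Hence the geodesics of $\partial P'$, which miss $\gamma$, miss $P$. It follows that $P\subset P'$, and by symmetry $P=P'$.

Thus $f_{t'}^{-1}\phi f_t$ is an orientation-preserving homeomorphism of $Y$. It takes the labels $t$ to $t'$ and the class of $c$ to that of $c'$. So $(t',c')$ is the image of $(t,c)$ under one of the six isometries. $\square$

Consequently
$$N(L)\ge\frac M6\,\Pi(L)=\left(\frac{g^2+3g-2}{12}+o(1)\right)\frac{e^L}{2L}.$$
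For $g\ge2$ we have
$$M-g-\frac{g^2+3}{12}=\frac{5g^2+6g-15}{12}>0,$$
so $M/6>A$. This completes the proof of Theorem 1. $\square$

## 4. Supplement: the growth rate is exactly 1

We now prove Theorem 2. By Section 3, only the upper bound is needed. We cut a geodesic into long pieces, and show that only finitely many lists of possible pieces occur as the metric varies. In this section $\kappa\ge1$ denotes constants depending only on $g$.

Fix one of the finitely many graphs $G$, and consider all metrics $X$ for which $G$ is the graph of Section 2. The tiling of the universal cover of $S$ is then independent of $X$.

A *move* is an ordered pair of hexagons, taken up to the deck group. This group acts freely on hexagons, with $4g-4$ orbits. So if $H_j=\gamma H_0$ for a deck transformation $\gamma$, the moves $(H_0,H_1),\dots,(H_{j-1},H_j)$ determine the conjugacy class of $\gamma$.

**Cores.** Let $K\subset\mathbb H^2$ be the complement of the lifted open collars. The *core* of a closed hexagon $H$ is $H\cap K$. By Lemma 3(1), the closed collar of $\Lambda$ meets only hexagons with a side on $\Lambda$. It cuts from each of them a strip of area $a\sinh w=a/\sinh a<1$. A hexagon has area $\pi$, so its core has area greater than $\pi-3$.

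A core is bounded by three arcs of length $a_i\cosh w_i=a_i\coth a_i\le1+b$ and by three pieces of seams. If $s$ is the length of the seam between the sides $a_1$ and $a_2$, the hexagon formula [Bu, Thm. 2.4.1] gives
$$\cosh s=\frac{\cosh a_3+\cosh a_1\cosh a_2}{\sinh a_1\sinh a_2}\le\cosh a_3\cosh(w_1+w_2)\le\cosh(a_3+w_1+w_2).$$
So each piece of seam has length at most $b$, and cores have diameter at most $3+6b$. Comparing areas, we find that
$$\text{a disc of radius }R\text{ meets at most }\kappa e^R\text{ cores.}\tag{$*$}$$

**Short moves.** For an integer $n\ge0$, let $W_n(X)$ be the set of moves $(H,H')$ whose cores are at distance at most $n$. By $(*)$ and the diameter bound, $|W_n(X)|\le\kappa e^n$.

Join two such cores by a segment of length at most $n$. A point of this segment lies at depth at most $n$ in any collar. Moving perpendicularly out of the collar shows that it is within $n$ of the core of every hexagon containing it. By $(*)$, the segment meets at most $\kappa e^{2n}$ hexagons, so $H'$ can be reached from $H$ by crossing at most $\kappa e^{2n}$ edges. Therefore **$W_n(X)$ lies in a finite set that is independent of $X$.**

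**Collar moves.** Let $E_n$ be the set of moves $(H,H')$ such that $H$ and $H'$ have sides on a common cuff line, with at most $e^n+1$ edges between these sides. This set is independent of $X$, contains the trivial moves, and satisfies $|E_n|\le\kappa e^n$.

Suppose $p\in H$ and $q\in H'$ lie on the boundary of the same lifted collar, and $d(p,q)\le n$. Then $(H,H')\in E_n$. Indeed, two consecutive edges of the cuff line have total length at least $a$. So if $j$ edges lie between the two sides, Lemma 3(2) gives $\lfloor j/2\rfloor\le\sinh n$.

**Cutting a geodesic.** Fix an integer $T\ge1$. Let $\gamma$ be non-simple with $\ell_\gamma(X)\le L$. It is not contained in a collar, so its axis contains a point $p\in K$.

Walk along the axis from $p$ to $\gamma p$ in rounds. In each round, walk a distance $T$, stopping early only at $\gamma p$. If this ends inside a collar, walk on to the boundary of that collar. There are at most $r=\lceil L/T\rceil$ rounds, and we add trivial rounds to make exactly $r$.

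Each round is an arc of length at most $T$ with ends in $K$, followed by a possibly trivial arc in one collar with ends on its boundary. Round the lengths of these $2r$ arcs up to integers $n_i$, so that $\sum n_i\le L+2r$.

Choose a hexagon containing each division point. Use the same hexagon for equal points, and take the last to be the image of the first under $\gamma$. Then $\gamma$ is determined by $2r$ moves. For odd $i$, the $i$-th move lies in $W_{n_i}(X)$ and $n_i\le T$. For even $i$, it lies in $E_{n_i}$.

**Counting.** Let $\varepsilon>0$. For a given list $(W_0(X),\dots,W_T(X))$, the number of such sequences of moves is at most
$$\sum_{n_1+\dots+n_{2r}\le L+2r}\ \prod_{i=1}^{2r}\kappa e^{n_i}\ \le\ e^{(1+\varepsilon)(L+2r)}\Big(\sum_{n\ge0}\kappa e^{-\varepsilon n}\Big)^{2r}=e^{(1+\varepsilon)L}D^{2r},$$
where $D=\kappa e^{1+\varepsilon}/(1-e^{-\varepsilon})$ does not depend on $T$. Choose $T$ so that $D^{2/T}\le e^\varepsilon$. The bound is then at most $D^2e^{(1+2\varepsilon)L}$.

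For this $T$, there are only finitely many graphs $G$ and lists $(W_0(X),\dots,W_T(X))$, and their number does not depend on $L$. Sum over them, replace $L$ by $L+1$ to allow for the infimum, and add the simple types. This gives
$$N(L)\le B_{g,\varepsilon}\,e^{(1+2\varepsilon)L}$$
for every $\varepsilon>0$, which proves Theorem 2. $\square$

## References

[AGPS] T. Aougab, J. Gaster, P. Patel, J. Sapir, *Building hyperbolic metrics suited to closed curves and applications to lifting simply*, arXiv:1603.06303.

[AS] T. Aougab, J. Souto, *Counting curve types*, arXiv:1606.06067.

[Ba] A. Basmajian, *Universal length bounds for non-simple closed geodesics on hyperbolic surfaces*, J. Topol. 6 (2013), 513–524.

[BM] A. Basmajian, S. Mondal, *Distinguishing curve types and designer metrics*, arXiv:2508.08539.

[BMP] A. Basmajian, S. Mondal, H. Parlier, *The inf spectrum of moduli space*, arXiv:2610.15926.

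[BP] A. Basmajian, H. Parlier, *A topological version of Huber's theorem*, arXiv:2609.02274.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Iw] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., American Mathematical Society, 2002.

[Sa] J. Sapir, *Orbits of non-simple closed curves on a surface*, arXiv:1602.09093.

[Se] C. Series, *The modular surface and continued fractions*, J. London Math. Soc. (2) 31 (1985), 69–80.

[To] T. Torkaman, *Entropy and self-intersection number of geodesic currents on compact hyperbolic surfaces*, arXiv:2604.05174.
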